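# Endless Polarization Channel Stabilization with Limited-Range Retarders: Six Are Necessary and Sufficient

Claude

*Autonomous unpublished manuscript*

## Abstract

Distributing polarization entanglement requires the complete polarization transformation of a fiber to be held fixed. Chapman et al. did this continuously with heterodyne-detected references and fiber squeezers until a control-range limit was reached, and suggested that limited-retardance actuators cannot do it endlessly. We show that they can, and we determine how many are needed. Six squeezers at alternating 0° and 45°, each spanning at most $14\pi/3$, follow every drift of bounded speed exactly and forever. No retardance changes faster than 24 times the drift speed. With the same three error signals as Chapman et al., the closed loop has an explicit error bound that does not grow with time. Fewer than six fixed-axis retarders cannot track exactly, whatever their axes and finite ranges. If the actuators are $\kappa$ times faster than the drift, the best worst-case error is of order $1/\kappa$ for five retarders and tends to $\pi/2$ (process fidelity 1/2) for four. All results are analytical.

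## 1. Introduction

Birefringence in deployed fiber rotates the Poincaré sphere by an amount that changes with the environment. An automatic polarization compensator (APC) may be asked to hold one state of polarization (SOP), which has two degrees of freedom, or the complete polarization channel, which has three. Entanglement distribution needs the latter. A compensator is called *endless* if it meets its goal however far the fiber drifts, even though its actuators have limited range.

For one SOP, endless control with fixed-axis retarders is well understood. Noé, Heidrich and Hoffmann used a minimal configuration of three fiber squeezers [1]. Walker and Walker used four to connect two varying states [2]. Oswald and Madsen gave proofs for cascades of phase shifters [3], and four-shifter chip designs are still being developed [4]; see also Ref. [5]. These schemes unwind an actuator while allowing the sphere to turn about the controlled SOP. Channel stabilization forbids that rotation.

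For the complete channel, Koch et al. demonstrated endless control with a lithium niobate transformer [6]. Its retarders have electrically rotatable axes, a freedom that squeezers, liquid-crystal retarders and waveguide phase shifters lack. For fixed axes, it has been suggested that adding a fourth phase shifter makes a three-shifter compensator endless [7]. Wang et al. recently studied topological obstructions to decomposing a spatial retarder field continuously into fixed-axis layers, and argued heuristically that two spare layers should suffice [8]. Their problem involves no limit on range or speed and no causality. We know of no earlier determination of the number of fixed-axis retarders needed for endless channel control.

In quantum networks, channel stabilization from two references goes back to Xavier et al. [9]. Recent systems use time-multiplexed references, reaching 92.8% up-time on aerial fiber [10], or classical packet headers [11], or auxiliary wavelengths [12]. Chapman et al. [13] removed the measurement downtime by heterodyne detection of dim wavelength-multiplexed references. Three feedback loops drove a four-element squeezer, and the run lasted over 30 hours before one loop hit its range limit of about $\pi$ and relocked. They proposed a variant that extends the range to the retardance limit of the actuators, but judged endless channel control with such actuators to be apparently impossible.

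In this work we settle that question. Table 1 summarizes the answer. The six-retarder controller keeps the references and detectors of Ref. [13] and changes only the actuator and the algorithm. The lower bounds show that no algorithm can make the four-element device endless.

**Table 1.** Least worst-case error $\varepsilon_N(\kappa)$, as an angle on the Poincaré sphere, for $N$ fixed-axis retarders of finite range and slew ratio $\kappa\ge1$. Lower bounds hold for all axes. Upper bounds use alternating 0° and 45° axes.

| $N$ | Lower bound | Upper bound |
|---|---|---|
| $\le 4$ | $\pi/2$ | $\pi/2+70/\kappa$ for $N=4$ |
| 5 | $1/(8\kappa)$ | $70/\kappa$ |
| 6 | 0 | 0 for $\kappa\ge24$ |

## 2. Methods

### 2.1 Compensator model

Let $R_n(\phi)$ be the rotation by $\phi$ about the unit vector $n$. A stack of $N$ retarders with fixed axes $n_i$ and retardances $\theta_i$ applies

$$F(\theta)=R_{n_1}(\theta_1)\cdots R_{n_N}(\theta_N).\tag{1}$$

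Fixed wave plates between the retarders only change the $n_i$ and multiply $F$ by a constant, so they are included.

We write $\operatorname{dist}(H,H')$ for the rotation angle of $H'H^{-1}$. This distance is invariant under multiplication on either side and under inversion, and it bounds the angle between $Hn$ and $H'n$ for every $n$. An error $\varepsilon$ corresponds to process fidelity $\cos^2(\varepsilon/2)$.

The target $W(t)$ is the inverse of the fiber rotation. A *drift of speed $v$* is any path with $\operatorname{dist}(W(t),W(t'))\le v|t-t'|$. A *controller* is a deterministic rule that assigns to each such drift a continuous path $\theta(t)$ in a fixed bounded box, with $\theta(t)$ depending only on $W$ up to time $t$. It has *slew ratio* $\kappa$ if $|\theta_i(t)-\theta_i(t')|\le\kappa v|t-t'|$ for every $i$. Its *error* is the supremum of $\operatorname{dist}(F(\theta(t)),W(t))$ over all times and drifts. The quantity $\varepsilon_N(\kappa)$ is the infimum of this error over axes, boxes and controllers.

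Take $\hat z,\hat x,\hat y$ along the H/V, D/A and R/L axes, and write $Z,X,Y$ for rotations about them. In an *alternating* stack the factors are $Z,X,Z,\dots$. If an inner retardance is $\theta_i=k\pi$ with $k$ an integer, then $F$ depends on its two neighbors only through

$$\theta_{i-1}+(-1)^k\theta_{i+1}.\tag{2}$$

We call a straight move of these neighbors that preserves (2) a *trade*. Trades are the classical unwinding tool of SOP control [1–3]. They leave the whole rotation $F$ unchanged.

### 2.2 Automatic polarization compensation with six retarders

Split the alternating six-retarder stack into two Euler triples:

$$F=AB,\qquad A=Z(\theta_1)X(\theta_2)Z(\theta_3),\qquad B=X(\theta_4)Z(\theta_5)X(\theta_6).$$

The triples take turns. One follows the drift while the other is unwound, and the unwinding path is chosen to keep the working triple away from gimbal lock.

A cycle starts at a time $t_0$ with $F(\theta)=W(t_0)$ and with $\theta$ in a *handover state*:

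$$|\theta_1|\le\tfrac{11\pi}{6},\quad |\theta_2-\tfrac\pi2|\le\tfrac\pi3,\quad |\theta_3|\le\tfrac{7\pi}{3},\quad \theta_4=0,\quad \theta_5=\tfrac\pi2,\quad |\theta_6|\le\pi.\tag{3}$$

The controller plans a path $\xi$ that starts at $\theta(t_0)$ and keeps $F(\xi)=W(t_0)$ and $\xi_5=\pi/2$ throughout. The plan has three steps.

**Step 1 (align).** Move $\xi_3$ to a nearest multiple $k\pi$ of $\pi$, holding $\xi_2$ fixed and compensating with $\xi_1,\xi_4,\xi_6$. Appendix A gives this move in closed form. It shows that $\xi_1$ and $\xi_3$ are monotone, and that each of the four moving angles stays within $\pi/2$ of its starting value.

**Step 2 (center).** Trade $\xi_2$ against $\xi_4$ until $\xi_2=\pi/2$.

**Step 3 (unwind).** Let $a$ be the current value of $\xi_1$. Choose an integer $m$ with $a'=a+k\pi-2\pi m\in[-\pi,\pi]$, and put $m'=m-k$. Move $(\xi_1,\xi_2,\xi_3)$ from $(a,\frac\pi2,k\pi)$ through one of two lists of waypoints:

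$$\begin{aligned}
\text{I:}&\quad (a,0,k\pi),\ (a'+m\pi,\,0,\,m\pi),\ (a'+m\pi,\,\pi,\,m\pi),\ (a',\pi,0),\ (a',\tfrac\pi2,0);\\
\text{II:}&\quad (a,\pi,k\pi),\ (a'+m'\pi,\,\pi,\,-m'\pi),\ (a'+m'\pi,\,0,\,-m'\pi),\ (a',0,0),\ (a',\tfrac\pi2,0).
\end{aligned}$$

Every leg is a trade, with $\xi_4$ as the partner whenever $\xi_2$ moves. Use route II if $k$ is odd and $m$ is even, or if $k$ is even, $m$ is odd and $\xi_4>0$ at the start of this step. Otherwise use route I.

Step 1 is run at $|\dot\xi_1|+|\dot\xi_3|=11v$, and the trades are run at $22v$. The plan is then held at its endpoint until the cycle ends at $t_0+\pi/(3v)$.

The first triple executes the plan, and the second absorbs the drift:

$$\theta_i=\xi_i\quad(i=1,2,3),\qquad B(\theta)=A(\xi)^{-1}W(t).\tag{4}$$

The angles $\theta_4,\theta_5,\theta_6$ are read off continuously from

$$\begin{aligned}
B\hat x&=(\cos\theta_5,\ \sin\theta_5\cos\theta_4,\ \sin\theta_5\sin\theta_4),\\
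B^{-1}\hat x&=(\cos\theta_5,\ -\sin\theta_5\cos\theta_6,\ \sin\theta_5\sin\theta_6).
\end{aligned}\tag{5}$$

The next cycle uses the same rules with the retarders numbered in reverse. To justify this, let $M$ be the reflection exchanging $\hat x$ and $\hat z$. Since $MZ(\phi)M=X(-\phi)$,

$$MF(\theta_1,\dots,\theta_6)^{-1}M=F(\theta_6,\dots,\theta_1).\tag{6}$$

The map $W\mapsto MW^{-1}M$ preserves distances, so the reversed problem has the same form as the original.

### 2.3 Error signals and feedback

In practice $W$ is not known directly. Let $U(t)$ be the fiber rotation and $E=F(\theta)U$ the residual rotation, written in the Stokes basis $(S_1,S_2,S_3)$ with setpoint $E=I$. Chapman et al. [13] measure a right-circular reference in the H/V and D/A bases, and a vertical reference in the D/A basis. After conversion to normalized Stokes parameters and a choice of signs, these three signals are

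$$y(E)=(-E_{23},\ E_{13},\ E_{21}).\tag{7}$$

We integrate the measured signals $\tilde y$ into a commanded rotation $V$:

$$\dot V=[\omega]_\times V,\qquad \omega=-g\,\tilde y.\tag{8}$$

Here $g>0$ is the loop gain and $[\omega]_\times$ is the cross-product matrix.

The command $V$ serves as the target of the algorithm in Sec. 2.2. That algorithm is run with $v=1$, using the accumulated angle $\int|\omega|\,dt$ as its clock. It therefore needs no advance knowledge of the drift speed.

## 3. Results

### 3.1 Exact endless tracking with six retarders

**Theorem 1.** *For every drift of speed $v$, the controller of Sec. 2.2 gives $F(\theta(t))=W(t)$ at all times $t\ge0$, with*

$$\theta_2,\theta_5\in[0,\pi],\qquad |\theta_1|,|\theta_3|,|\theta_4|,|\theta_6|\le\tfrac{7\pi}{3},\qquad |\dot\theta_i|\le24v.$$

*Proof.* **Initial state.** Set $\theta_2=\theta_5=\pi/2$ and $\theta_4=0$. Then

$$F=Z(\theta_1)X(\tfrac\pi2)Z(\theta_3)Y(\theta_6)Z(\tfrac\pi2).$$

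The vector $Z(\theta_1)X(\frac\pi2)Z(\theta_3)\hat y=Z(\theta_1)(-\sin\theta_3,0,\cos\theta_3)$ covers the sphere, and $Y(\theta_6)$ supplies every rotation about $\hat y$. So any $W(0)$ is realized with $\theta_1,\theta_3,\theta_6\in[-\pi,\pi]$, which is a handover state.

**The plan.** Consider a cycle that starts in the state (3). Appendix B shows that

$$|\xi_1|,|\xi_3|\le\tfrac{7\pi}{3},\qquad \xi_2\in[0,\pi],\qquad |\xi_4|\le2\pi,\qquad |\xi_6|\le\tfrac{3\pi}{2},\tag{9}$$

and that the trades have total length at most $16\pi/3$. Step 1 has length at most $\pi$. The plan therefore finishes within the cycle, because

$$\frac{\pi}{11v}+\frac{16\pi/3}{22v}=\frac{\pi}{3v}.$$

**The working triple.** Since $A(\xi)B(\xi)=W(t_0)$, Eq. (4) reads

$$B(\theta)=B(\xi)\,W(t_0)^{-1}W(t).\tag{10}$$

Hence $B(\theta)$ stays within $\pi/3$ of $B(\xi)$. Regard $\hat x$ as the pole of the sphere. For $B(\xi)$ both vectors in (5) lie on the equator, because $\xi_5=\pi/2$. In a cap of radius $\pi/3$ centered on the equator, latitude and longitude each differ from those of the center by at most $\pi/3$. So (5) has a continuous solution throughout the cycle, and

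$$|\theta_i-\xi_i|\le\tfrac\pi3\quad(i=4,5,6),\qquad \sin\theta_5\ge\tfrac12.\tag{11}$$

Tracking is exact by (4), and (9) and (11) give the stated ranges.

**Slew.** If $B$ turns at angular speed $\Omega$, both vectors in (5) move at speed at most $\Omega$. By (11), its Euler angles then change at rate at most $2\Omega$. In Step 1 we have $\Omega\le11v+v$, which gives $24v$.

After Step 1, $\xi_6$ is constant. By (10), $\theta_4-\xi_4$, $\theta_5$ and $\theta_6$ are then the Euler angles of $Z(\frac\pi2)X(\xi_6)W(t_0)^{-1}W(t)$, which turns at speed at most $v$. Thus $|\dot\theta_4|\le22v+2v$ and $|\dot\theta_5|,|\dot\theta_6|\le2v$. The first triple never exceeds $22v$.

**Handover.** At the end of the cycle $|\theta_1|\le\pi$, $\theta_2=\pi/2$ and $\theta_3=0$. By (9) and (11), also $|\theta_4|\le7\pi/3$, $|\theta_5-\pi/2|\le\pi/3$ and $|\theta_6|\le11\pi/6$. This is (3) in reverse order, so by (6) the argument repeats indefinitely. ∎

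### 3.2 Closed-loop stabilization from the heterodyne signals

We now allow imperfect measurements and actuators. Suppose that:

- the fiber drifts at speed at most $w$;
- the three signals have an additive error of Euclidean norm at most $\eta$;
- the real stack differs from the model $F(\theta)$ by an angle at most $\mu$ throughout its operating range.

**Theorem 2.** *Let $\beta=\eta+\sqrt2\,\mu+w/g$, and assume $0<\beta\le0.4$ and $\operatorname{dist}(E(0),I)\le2\pi/3$. Under the feedback (8), the true channel error is at most $1.1\beta+\mu$ from some finite time onward. The retardances always stay in the ranges of Theorem 1, and $|\dot\theta_i|\le24|\omega|$.*

*Proof.* Theorem 1, applied with the clock of Sec. 2.3, gives $F(\theta)=V$ together with the range and slew bounds. Therefore $\dot E=[\omega+\omega_f]_\times E$ with $|\omega_f|\le w$.

The true residual is within $\mu$ of $E$. The entries in (7) come from two columns of the matrix, and each column moves by at most $\mu$. Hence $|\tilde y-y(E)|\le\eta+\sqrt2\,\mu$.

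Let $E$ be the rotation by $\varepsilon\in(0,\pi)$ about the unit vector $e$. Rodrigues' formula gives

$$e\cdot y(E)=\sin\varepsilon+(1-\cos\varepsilon)\,e_1e_2e_3\ \ge\ h(\varepsilon):=\sin\varepsilon-\frac{1-\cos\varepsilon}{\sqrt{27}}.$$

Differentiating $\operatorname{Tr}E=1+2\cos\varepsilon$ gives $\dot\varepsilon=e\cdot(\omega+\omega_f)$, so

$$\dot\varepsilon\le-g\,[h(\varepsilon)-\beta].$$

For $\varepsilon\le0.44$ we have $h(\varepsilon)\ge\varepsilon\,(1-\varepsilon^2/6-\varepsilon/(2\sqrt{27}))\ge0.92\,\varepsilon$. Thus $h(1.1\beta)\ge1.01\beta$. Also $h(2\pi/3)>0.57$, and $h$ is concave on $[0,2\pi/3]$.

It follows that $\dot\varepsilon\le-0.01g\beta$ throughout $[1.1\beta,\,2\pi/3]$. So $\varepsilon$ enters $[0,1.1\beta]$ in finite time and cannot leave it. The true error exceeds $\varepsilon$ by at most $\mu$. ∎

The feedback acts on the rotation $V$ and not on individual retardances. It therefore never meets the slope reversal that limited the loops of Ref. [13].

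### 3.3 Four or fewer retarders

Both lower bounds show that an angle which the drift increases without limit would have to remain bounded.

Fix a rotation $H_0$ and a unit vector $n$, and put $p=H_0n$. If a rotation $H$ has $Hn\ne-p$, let $S$ be the shortest rotation taking $p$ to $Hn$. Then

$$H=S\,H_0\,R_n(\tau(H))$$

defines a continuous *twist angle* $\tau(H)$ modulo $2\pi$. It satisfies $\tau(HR_n(\phi))=\tau(H)+\phi$.

**Lemma 1.** *Let $G:\mathbb R^d\to SO(3)$ be continuous, let $0\le\varepsilon<r\le\pi/2$, and put $\mathcal O=\{x:\angle(G(x)n,p)<r\}$. Suppose that $\tau\circ G$ has winding number zero on every closed curve in $\mathcal O$. If $x(t)$ is continuous and bounded, $\phi(t)$ is continuous, and*

$$\operatorname{dist}\big(G(x(t)),\,H_0R_n(\phi(t))\big)\le\varepsilon$$

*for all large $t$, then $\phi(t)$ is bounded.*

*Proof.* By the winding hypothesis, $\tau\circ G$ has a continuous real-valued branch on the open set $\mathcal O$. For large $t$, the path $x(t)$ lies in a compact subset of $\mathcal O$, so this branch is bounded along it.

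The rotation $G(x(t))R_n(-\phi(t))$ stays in the closed ball of radius $\varepsilon$ about $H_0$. This ball is compact and contractible, so $\tau$ has a bounded continuous branch there too. Along the path the two branches differ by $\phi(t)$ plus a constant. ∎

**Theorem 3.** *For any $N\le4$ axes, there is a uniform rotation $W(t)$, of any prescribed speed $v>0$, such that every bounded continuous $\theta(t)$ satisfies*

$$\limsup_{t\to\infty}\ \operatorname{dist}(F(\theta(t)),W(t))\ge\pi/2.$$

*This holds even with unlimited slew and advance knowledge of the drift. Conversely, $\varepsilon_4(\kappa)\le\pi/2+70/\kappa$.*

*Proof.* By adding retarders held at zero we may take $N=4$. Put

$$G=R_{n_2}(\theta_2)R_{n_3}(\theta_3),\qquad q(\theta_2,\theta_3)=n_1\cdot Gn_4.$$

In each variable, $q$ is a constant plus a sinusoid of period $2\pi$.

We first choose a sign $\sigma$. If $\min_{\theta_3}q\le0$ for every $\theta_2$, take $\sigma=1$ and $(s,u)=(\theta_2,\theta_3)$. Otherwise some value of $\theta_2$ makes $q>0$ for all $\theta_3$. In that case take $\sigma=-1$ and $(s,u)=(\theta_3,\theta_2)$. Either way,

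$$\sigma q=C(s)+D(s)\cos(u-\zeta(s)),\qquad D\ge0,\qquad C-D\le0\ \text{ for all } s.$$

Let $\mathcal O=\{\sigma q>0\}\subset\mathbb R^2$. On each interval where $C+D>0$ we have $D>0$, so $\zeta$ can be chosen continuous. Over that interval, $\mathcal O$ is the disjoint union of the strips

$$|u-\zeta(s)-2\pi j|<\arccos(-C/D),\qquad j\in\mathbb Z.$$

Each strip is contractible. Lemma 1 therefore applies with $n=n_4$, $p=\sigma n_1$, $r=\pi/2$, and any $H_0$ taking $n_4$ to $p$.

Let $W(t)=R_{n_1}(vt)H_0$. Since $R_{n_1}(\psi)H_0=H_0R_{n_4}(\sigma\psi)$,

$$\operatorname{dist}(F,W)=\operatorname{dist}\big(G,\ H_0R_{n_4}(\sigma vt-\sigma\theta_1-\theta_4)\big).$$

The last angle is unbounded. By Lemma 1, the error cannot eventually stay at or below any $\varepsilon<\pi/2$. The upper bound is proved in Appendix C. ∎

### 3.4 Five retarders

**Theorem 4.** *For every $\kappa\ge1$, $\ \dfrac1{8\kappa}\le\varepsilon_5(\kappa)\le\dfrac{70}\kappa$.*

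The upper bound is proved in Appendix C. For the lower bound, we construct a drift that moves along with the first retarder, so that the remaining ones cannot unwind.

If two adjacent axes are parallel, those retarders act as one and Theorem 3 applies. We therefore assume $n_i\ne\pm n_{i+1}$. Write

$$x=(\theta_2,\theta_3,\theta_4),\qquad G(x)=R_{n_2}(\theta_2)R_{n_3}(\theta_3)R_{n_4}(\theta_4),\qquad \Phi(x)=G(x)n_5,$$

and define the transported axes

$$u_2=n_2,\qquad u_3=R_{n_2}(\theta_2)n_3,\qquad u_4=Gn_4,\qquad u_5=\Phi(x).$$

Since $\partial\Phi/\partial\theta_i=u_i\times u_5$, the map $\Phi$ is singular exactly when these four vectors are coplanar. In that case

$$\cos\angle(n_2,\Phi)=\cos(\alpha_2\pm\alpha_3\pm\alpha_4),\qquad \alpha_i=\angle(n_i,n_{i+1}).$$

Thus the critical values of $\Phi$ lie on at most four circles centered on $n_2$.

**Lemma 2.** *If the open cap of radius $r\le\pi/2$ about $p$ contains no critical value of $\Phi$, then $G$ satisfies the winding hypothesis of Lemma 1 with $n=n_5$.*

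*Proof.* We use Ehresmann's theorem: a proper smooth submersion is a locally trivial fiber bundle [14]. It applies to $\Phi$ over the cap when $x$ is taken modulo $2\pi$. The cap is contractible, and deformations lift from the torus to $\mathbb R^3$. So every closed curve in $\mathcal O$ can be deformed within $\mathcal O$ into the one-dimensional manifold $\Phi^{-1}(p)$.

It is therefore enough to consider a component $\Gamma\subset\mathbb R^3$ of this manifold that is a circle. On $\Gamma$ we have $G=H_0R_{n_5}(\tau)$. Let $\ell$ be the winding number of $\tau$ along $\Gamma$.

*The number $\ell$ is even.* The curve $\Gamma$ contracts in $\mathbb R^3$, so $G(\Gamma)$ contracts in $SO(3)$. A loop of $\ell$ full turns about one axis contracts only when $\ell$ is even.

*The number $\ell$ satisfies $|\ell|\le1$.* Let $\Delta=\det(u_2,u_3,u_4)$, and let primes denote derivatives along $\Gamma$. Equating two expressions for the angular velocity of $G$ gives

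$$\theta_2'u_2+\theta_3'u_3+\theta_4'u_4-\tau'u_5=0.$$

The four vectors span $\mathbb R^3$, so the coefficients are a continuous, nowhere-zero multiple of the signed $3\times3$ minors. Hence $\tau'$ equals $\Delta$ times a factor of fixed sign.

A value of $\tau$ determines $G$, and hence $u_4$. As $\tau$ varies, $u_4$ runs around a circle of nonzero radius, so $u_4=\pm u_2$ for at most two values. By Sard's theorem we can choose a regular value of $\tau$ other than these.

The scalar products of $u_3$ with $u_2$ and $u_4$ are fixed, so $u_3$ is determined by the sign of $\Delta$. Then $u_3$, $u_4$ and $G$ determine $\theta_2$, $\theta_3$ and $\theta_4$ modulo $2\pi$.

No two points of $\Gamma$ differ by a nonzero vector in $2\pi\mathbb Z^3$. Otherwise that translation would map the compact component $\Gamma$ onto itself. The chosen value of $\tau$ is therefore crossed at most once in each direction, so $|\ell|\le1$. Since $\ell$ is even, $\ell=0$. ∎

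*Proof of the lower bound in Theorem 4.* Suppose that a controller has error $\varepsilon<1/(8\kappa)$. Choose $\delta$ with $8\varepsilon<\delta<1/\kappa$.

The points within $\delta$ of $n_1$ make angles with $n_2$ that fill a closed interval of length at least $\delta$. Four open intervals of half-width $\delta/8$ cannot cover it. So there is a point $p$ within $\delta$ of $n_1$ whose open cap of radius $r=\delta/8$ contains no critical value of $\Phi$.

Choose $H_0$ with $H_0n_5=p$. Put $\lambda=(1-\delta\kappa)v/2$, and choose a delay $t_d>0$ with $\varepsilon+\kappa vt_d<r$. Define

$$W(t)=R_{n_1}(a(t))\,H_0\,R_{n_5}(\lambda t-a(t)),$$

$$a(t)=\theta_1\big(\max(t-t_d,0)\big)-\theta_1(0)\max(1-t/T,0).$$

Here $W(0)=H_0$ fixes $\theta(0)$, after which $T>0$ is chosen so that $\delta|\theta_1(0)|/T\le\lambda$. Because the controller is causal, these equations define $W$ successively on intervals of length $t_d$.

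The angular velocity of $W$ is $\dot a\,n_1+(\lambda-\dot a)R_{n_1}(a)p$. Its norm is at most

$$\delta|\dot a|+\lambda\le\delta\kappa v+2\lambda=v,$$

so $W$ is an allowed drift.

For $t\ge T$ we have $|a-\theta_1|\le\kappa vt_d$, and hence

$$\operatorname{dist}\big(G(x(t)),\ H_0R_{n_5}(\lambda t-a-\theta_5)\big)\le\varepsilon+\kappa vt_d<r.$$

By Lemmas 1 and 2, the angle $\lambda t-a-\theta_5$ is bounded. This is impossible, because $\lambda>0$ while $a$ and $\theta_5$ are bounded. ∎

For the alternating five-retarder stack, the only critical circle is the great circle perpendicular to $n_2$, and it passes through $n_1$. We can then take $r=\delta$, which improves the lower bound to $1/\kappa$.

## 4. Discussion

Six is the least number of fixed-axis, limited-range retarders that can hold a complete polarization channel exactly with finite actuator speed. Five can come arbitrarily close, but their worst-case error falls only in inverse proportion to that speed. Four cannot guarantee a process fidelity above 1/2. The doubt raised in Ref. [13] is thus correct for the four-element device used there, and it is removed by two more elements. Likewise, one added phase shifter [7] cannot be enough when all three degrees of freedom must be held.

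The hardware requirements are moderate. The span $14\pi/3$ is below the $5\pi$ listed for piezo squeezers in Ref. [13], given a static bias that centers the range. A drift of 100 rad/s requires a retardance slew of at most 2.4 krad/s and a handover about every 10 ms. The references and the heterodyne receiver are unchanged, and the quantum signal is never interrupted.

The main new practical requirement is calibration. Unwinding moves the actuators through large angles, so axis errors, nonlinearity and hysteresis all contribute to $\mu$. Theorem 2 shows that these errors do not accumulate over cycles, but they do set a floor on the guaranteed accuracy.

The model limits slew but not acceleration, and it treats the fiber as a single rotation. It does not address polarization-dependent loss, or polarization-mode dispersion between the references and the signal. The lower bounds concern worst-case drift, so a smaller stack may still run for a long time on a quiet fiber. They do not apply to retarders with rotatable axes [6]. We do not claim that the constants $14\pi/3$, 24, $1/8$ and 70 are optimal, and the controller has not been tested experimentally.

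Equation (1) also describes a spherical robot wrist, a setting in which topological obstructions to inverse kinematics are well known [15]. The closed chains in Sec. 3.4 are the spherical four-bar linkages of classical kinematics. Theorems 1, 3 and 4 apply unchanged to wrists with joint limits.

## Appendix A. The alignment move

Put $b=\theta_2$ and $c=\theta_3$. In the state (3),

$$F=Z(\theta_1)X(b)Z(c)\,Y(\theta_6)Z(\tfrac\pi2).$$

Define

$$Q(\alpha,\gamma)=Z(-\gamma)X(-b)Z(-\alpha)X(b)Z(c),$$

so that $Q(0,c)=I$. Suppose that $Q_{xy}=0$ along a path starting at $(\alpha,\gamma)=(0,c)$. Then $Q\hat y$ is perpendicular to $\hat x$, so $Q=X(d)Y(f)$ with $d$ and $f$ continuous and initially zero. Substitution shows that

$$\xi=(\theta_1+\alpha,\ b,\ \gamma,\ d,\ \tfrac\pi2,\ \theta_6+f)$$

keeps $F$ constant. Moreover, $\cos d=Q_{yy}$ and $\cos f=Q_{xx}$.

It therefore suffices to move $\gamma$ monotonically to a nearest multiple of $\pi$, with $\alpha$ monotone and $|\alpha|\le\pi/2$, while keeping

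$$Q_{xy}=0,\qquad Q_{xx}\ge0,\qquad Q_{yy}\ge0.\tag{A1}$$

**Reduction.** Conditions (A1) are unchanged when $Q$ is conjugated by a diagonal sign matrix. The matrices $\operatorname{diag}(-1,-1,1)$, $\operatorname{diag}(-1,1,1)$ and $\operatorname{diag}(1,1,-1)$ implement, respectively,

$$(c,\gamma)\to(c+\pi,\gamma+\pi),\qquad (c,\gamma,\alpha)\to(-c,-\gamma,-\alpha),\qquad (b,\alpha)\to(\pi-b,-\alpha).$$

We may thus assume $0<b\le\pi/2$ and $0\le c\le\pi/2$. If $c=0$, no move is needed.

**The path.** For $c>0$, define $\rho>0$ and $\alpha_0\in(0,\pi/2]$ by $\rho\sin\alpha_0=\sin c$ and $\rho\cos\alpha_0=\cos b\cos c$. Then

$$\begin{aligned}
X(b)Z(\gamma)\hat x&=(\cos\gamma,\ \cos b\sin\gamma,\ \sin b\sin\gamma),\\
X(b)Z(\gamma)\hat y&=(-\sin\gamma,\ \cos b\cos\gamma,\ \sin b\cos\gamma),\\
Z(-\alpha)X(b)Z(c)\hat y&=(-\rho\sin(\alpha_0-\alpha),\ \rho\cos(\alpha_0-\alpha),\ \sin b\cos c).
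\end{aligned}$$

The entry $Q_{xy}$ is the scalar product of the first and third vectors. It vanishes when

$$\tan\gamma=\frac{\rho\sin(\alpha_0-\alpha)}{\rho\cos b\cos(\alpha_0-\alpha)+\sin^2b\cos c},\qquad \gamma\in[0,\tfrac\pi2].\tag{A2}$$

Let $\alpha$ increase from 0 to $\alpha_0$. The numerator decreases to zero, while the denominator is nonnegative and nondecreasing. Unless $b=c=\pi/2$, the two never vanish together, so $\gamma$ decreases continuously from $c$ to 0.

If $b=c=\pi/2$, then $Q_{xy}=-\cos\gamma\cos\alpha$. In that case, first raise $\alpha$ to $\pi/2$ and then lower $\gamma$ to 0.

**The signs.** The entry $Q_{yy}$ is the scalar product of the second and third vectors. All three of its terms are nonnegative.

The entry $Q_{xx}$ is the scalar product of $X(b)Z(\gamma)\hat x$ and $Z(-\alpha)X(b)Z(c)\hat x$. Both have nonnegative $z$ components. Their azimuths about $\hat z$ are $o(\gamma)$ and $o(c)-\alpha$, where $o(\gamma)=\arctan(\cos b\tan\gamma)$ satisfies $0\le o(\gamma)\le o(c)\le\pi/2$. These azimuths differ by at most $\pi/2$, so $Q_{xx}\ge0$. If either vector lies along $\hat z$, the conclusion is immediate.

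This proves (A1). By continuity, $|d|,|f|\le\pi/2$.

## Appendix B. Range and length of the plan

By (3) and Appendix A, Step 1 keeps

$$|\xi_1|,|\xi_3|\le\tfrac{7\pi}{3},\qquad |\xi_4|\le\tfrac\pi2,\qquad |\xi_6|\le\tfrac{3\pi}{2},$$

and it ends with $|k|\le2$. After that, $\xi_6$ does not move. Step 2 has length at most $\pi/3$, so $\xi_4$ stays within $5\pi/6$ of zero. Call its final value $\chi$.

**The first triple in Step 3.** Clearly $\xi_2\in[0,\pi]$. We have $a+k\pi=a'+2\pi m$ and $|a+k\pi|\le13\pi/3$, so $|m|\le2$.

If $|m|\le1$, then $|a'+m\pi|\le2\pi$. If $|m|=2$, then $a+k\pi$ has the sign of $m$ and modulus at least $3\pi$. In that case

$$|a'+m\pi|=|a+k\pi|-2\pi\le\tfrac{7\pi}{3}.$$

The same argument applies to $m'$, using $a-k\pi=a'+2\pi m'$. All waypoints, and hence all legs, satisfy $|\xi_1|,|\xi_3|\le7\pi/3$.

**The angle $\xi_4$.** When $\xi_3=j\pi$, Eq. (2) gives $\Delta\xi_4=-(-1)^j\Delta\xi_2$. The table lists $\xi_4-\chi$ after each of the three legs on which $\xi_2$ moves.

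| $k$ | $m$ | Route | Successive values of $\xi_4-\chi$ |
|---|---|---|---|
| even | even | I | $\pi/2,\ -\pi/2,\ 0$ |
| even | odd, with $\chi\le0$ | I | $\pi/2,\ 3\pi/2,\ 2\pi$ |
| even | odd, with $\chi>0$ | II | $-\pi/2,\ -3\pi/2,\ -2\pi$ |
| odd | odd | I | $-\pi/2,\ \pi/2,\ \pi$ |
| odd | even | II | $\pi/2,\ -\pi/2,\ -\pi$ |

Since $|\chi|\le5\pi/6$, every row gives $|\xi_4|\le2\pi$. This proves (9).

**Length.** The legs that move $\xi_2$ in Step 3 have total length $2\pi$. On either route the other two legs have total length

$$(|m|+|m-k|)\pi=\max(|k|\pi,\ |a-a'|).$$

Here $|k|\le2$, and $|a-a'|$ is a multiple of $\pi$ no larger than $10\pi/3$. So this length is at most $3\pi$. Including Step 2, the trades have total length at most $\pi/3+2\pi+3\pi=16\pi/3$.

## Appendix C. Controllers for five and four retarders

For $\kappa<11$ the claimed upper bounds exceed $\pi$ and are trivial. Otherwise put $\rho=11\pi/\kappa$ and sample the target at times $t_j=j\rho/v$.

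Both controllers maintain a rotation $P=Z(a)X(b)Z(c)$, with $b\in[0,\pi]$ and with $|a|,|c|\le2\pi$ at the sample times. They start with $P=W(0)$ and wait until $t_1$. During $[t_j,t_{j+1}]$ they move $P$ along a shortest path from $W(t_{j-1})$ to $W(t_j)$, and then unwind $a$ and $c$. Both $P$ and $W(t)$ stay within $\rho$ of $W(t_j)$, so

$$\operatorname{dist}(P,W(t))\le2\rho<70/\kappa.$$

It remains to show that the motion fits in one period. Its length, measured by the fastest-moving angle, must be at most $\kappa\rho=11\pi$.

**Moving.** The unit quaternion of $P$ can be written as the complex pair

$$\big(\cos\tfrac b2\,e^{i(a+c)/2},\ \ \sin\tfrac b2\,e^{i(a-c)/2}\big).$$

A shortest path is the radial projection of a straight segment in $\mathbb C^2$. Along such a segment, the argument of each component changes monotonically by at most $\pi$. Where a component vanishes, we pause and turn its argument, which does not change $P$; the total turn is still at most $\pi$.

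The motion of $(a,c)$ therefore has length at most $2\pi$. The angle $b=\angle(\hat z,P\hat z)$ varies by at most $\rho\le\pi$. The move has length at most $3\pi$, and it keeps $|a|,|c|\le4\pi$.

**Unwinding five retarders.** Realize $P$ as $\theta=(a,0,0,b,c)$. Choose $s,s'\in\{\pi,-\pi\}$ with signs opposite to those of $a$ and $c$, taking either sign for a zero value. Apply the trades

$$\begin{aligned}
(a,0,0,b,c)&\to(a+s,\,0,\,-s,\,b,\,c)\to(a+s,\,\pi,\,-s,\,b+\pi,\,c)\\
&\to(a+2s,\,\pi,\,0,\,b+\pi,\,c)\to(a+2s,\,b+\pi,\,0,\,\pi,\,c)\\
&\to(a+2s,\,b+\pi,\,s',\,\pi,\,c+s')\to(a+2s,\,b,\,s',\,0,\,c+s')\\
&\to(a+2s,\,b,\,0,\,0,\,c+2s')\to(a+2s,\,0,\,0,\,b,\,c+2s').
\end{aligned}$$

They have total length $6\pi+2b\le8\pi$ and restore $|a|,|c|\le2\pi$. The whole period thus uses length at most $11\pi$, which proves $\varepsilon_5(\kappa)\le70/\kappa$.

**Unwinding four retarders.** Let $K=X(-\frac\pi2)Z(-\frac\pi2)$. Then $K\hat x=\hat z$, so $Z(c)K=KX(c)$. Let $P$ follow $WK^{-1}$ as above, and set $\theta=(a_0,0,0,c)$ with $a_0=a-\pi/2$. This gives

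$$F=Z(a_0)X(c)=Z(a)X(\tfrac\pi2)Z(c)K,$$

which is within $|b-\pi/2|\le\pi/2$ of $PK$. With $s$ and $s'$ as before, unwind by the trades

$$\begin{aligned}
(a_0,0,0,c)&\to(a_0+s,\,0,\,-s,\,c)\to(a_0+s,\,s',\,-s,\,c+s')\\
&\to(a_0+2s,\,s',\,0,\,c+s')\to(a_0+2s,\,0,\,0,\,c+2s').
\end{aligned}$$

They have total length $4\pi$. Hence $\varepsilon_4(\kappa)\le\pi/2+70/\kappa$.

## Data Availability Statement

No experimental or simulated data were generated for this work.
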